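# The Limits of Coalgebraic Partition Refinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which system types admit efficient minimization under behavioural equivalence. For bounded branching we classify all set functors: deciding equivalence is in L, NL-complete, or P-complete, and a single kernel equation separates the last case from the others. For unbounded branching we address the open problem of Dorsch, Milius, Schröder and Wißmann whether quasilinear partition refinement extends to the monotone neighbourhood functor. This functor does embed into a composite of zippable functors. However, we prove unconditionally that every embedding into a depth-$d$ composite of polynomial and monoid-valued functors expands some inputs of size $m$ to size $2^{\Omega(m^{1/d})}$. Moreover, monotone frames can be minimized in truly subquadratic time if and only if the Hitting Set problem can be solved in truly subquadratic time. The resulting conditional lower bound is tight, and it also applies to Segala systems with combined transitions.

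## 1 Introduction

*Minimization* merges the states of a system that no observation can tell apart. For a system with $n$ states and $m$ transitions, it takes time $O((m+n)\log n)$ for deterministic automata [13], transition systems [17] and Markov chains [21]. Dorsch, Milius, Schröder and Wißmann [6, 22] explained this coincidence by a single algorithm, parametric in a set functor that describes the type of the system. The algorithm applies to *zippable* functors with a suitable interface, and to their composites. They left open whether it extends to the *monotone neighbourhood functor*, which models the powers of players in games [12], and for which they knew no factorization into zippable functors. Jacobs and Wißmann [15] later covered all computable functors using $O(m\log n)$ calls to the functor. A call can be expensive, so their result does not decide the question.

Lower bounds have so far been established for one system type at a time. Bisimilarity is P-complete for transition systems [2] and Markov chains [4], as is colour refinement [9], whereas equivalence of deterministic automata is NL-complete [5]. Algorithms that proceed by splitting blocks need time $\Omega((m+n)\log n)$ [3, 11]. For simulation, which is not computed by refining a partition alone, Groote and Martens [10] derive a quadratic lower bound from the Strong Exponential Time Hypothesis.

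In this paper we ask which of these phenomena are forced by the type functor, and where generic quasilinear minimization ends.

We begin with bounded branching (Section 3), and classify *all* finitely generated set functors. If the equation $\ker H\langle a,b\rangle=\ker\langle Ha,Hb\rangle$, which underlies incremental refinement in [6], holds without side conditions, then equivalence is in NL and decidable in almost linear time. Otherwise it is P-complete.

Next, we turn to factorizations (Section 4). Every finitely generated functor embeds into a composite of three zippable functors, and the monotone neighbourhood functor embeds into a composite of two. The latter embedding has exponential size. We prove that no composite of the building blocks of [6] achieves polynomial size. This lower bound is unconditional.

Finally, we consider arbitrary algorithms (Section 5). We show that minimizing monotone frames is subquadratically equivalent to Hitting Set [1], and give an algorithm running in expected time $\tilde O(m\Delta)$, where $\Delta$ is the largest size of the description of a state. Under the Hitting Set conjecture, then, there is a natural behavioural equivalence whose complexity is quadratic. We do not settle whether the logarithmic factor in the classical bounds is necessary.

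## 2 Preliminaries

We fix notation and recall the system types we need.

**Notation 2.1.** Let $H$ be a set functor. We write $f\cdot t$ for $Hf(t)$, and $\kappa_\theta\colon X\to X/\theta$ for the quotient map of an equivalence $\theta$. We apply $H$ only to finite nonempty sets. Injections between these split, so $H$ preserves them. Hence, whether $f\cdot s=f\cdot t$ depends only on $\ker f$. Run times refer to a word RAM with logarithmic word size, and $\tilde O$ hides polylogarithmic factors.

**Coalgebras.** A *system* is a coalgebra $\xi\colon X\to HX$ with an initial partition, given by a labelling $\ell$ of its $n$ states by numbers in $O(n)$. An equivalence $\theta$ on $X$ is *stable* if
$$\theta\subseteq\ker\ell\cap\ker(H\kappa_\theta\circ\xi).$$
The right-hand side is monotone in $\theta$. Its greatest fixpoint is *behavioural equivalence* $\sim$, which is the greatest stable equivalence. With $\kappa=\kappa_\sim$, we thus have
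$$x\sim y\iff \ell(x)=\ell(y)\ \text{ and }\ \kappa\cdot\xi(x)=\kappa\cdot\xi(y).\tag{2.1}$$
*Minimization* is the task of computing the partition $X/{\sim}$.

**Example 2.2.**

1. Deterministic automata over two letters are systems for $HX=X\times X$.
2. For a commutative monoid $V$, the *monoid-valued* functor $V^{(-)}$ maps $X$ to the set of finite formal sums over $X$ with coefficients in $V$. The finite powerset functor $\mathcal P_f$ is the case $V=(2,\vee)$. The distribution functor $\mathcal D$ is a subfunctor of $\mathbb R^{(-)}$.
3. The *monotone neighbourhood functor* $\mathcal M$ maps $X$ to the set of upward closed families of subsets of $X$. Writing ${\uparrow}\mathcal A$ for the upward closure, we have $f\cdot{\uparrow}\mathcal A={\uparrow}\{f[A]\mid A\in\mathcal A\}$. Systems for $\mathcal M$ are *monotone frames*.
4. The functor $\mathcal C$ maps $X$ to the set of convex hulls of finite subsets of $\mathcal DX$. Its behavioural equivalence is bisimilarity of Segala systems with *combined transitions* [19].

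An *embedding* $e\colon H\to T$ is a family of injections $HX\to TX$, natural in finite nonempty sets $X$. Composing $\xi$ with an embedding does not change the stable equivalences, so it does not change $\sim$.

## 3 A Classification of Finitely Generated Functors

We first make bounded branching precise for an arbitrary functor.

**Definition 3.1.** An *operation* of arity $k\ge1$ is an element $\sigma\in H\{1,\dots,k\}$. We write $\sigma(x_1,\dots,x_k)$ for its image under $i\mapsto x_i$. The functor $H$ is *finitely generated* if there is a finite set $\Sigma$ of operations such that every element of every $HX$ has this form with $\sigma\in\Sigma$.

Any finite set of operations of any functor generates such a subfunctor. In this section we fix $H$ and $\Sigma$, and systems are given by one term per state.

**Definition 3.2.** A position $i$ of $\sigma$ is *essential* if changing only the $i$-th argument can change the value of $\sigma$. We call $H$ *unary* if no $\sigma\in\Sigma$ has two essential positions. We call $H$ *conjunctive* if
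$$\langle H\pi_1,H\pi_2\rangle\colon H(A\times B)\to HA\times HB$$
is injective for all $A,B$. Equivalently, $\ker H\langle a,b\rangle=\ker\langle Ha,Hb\rangle$ for all maps $a,b$ with a common domain.

**Example 3.3.** Polynomial functors and their subfunctors are conjunctive. No functor $V^{(-)}$ with $V\neq0$ is conjunctive: for $v\ne0$, the sums $v(0,0)+v(1,1)$ and $v(0,1)+v(1,0)$ have the same projections. Taking $v=\frac12$ shows the same for $\mathcal D$.

The name is explained by the following description of equality between terms.

**Lemma 3.4.** *$H$ is conjunctive iff for all $\sigma,\tau\in\Sigma$, the equation $\sigma(z_1,\dots,z_k)=\tau(z_{k+1},\dots,z_{k+l})$ either never holds or is equivalent to a fixed conjunction of equations $z_i=z_j$.*

In particular, conjunctivity can be read off from the finitely many equality patterns of the operations. For the lower bounds, we show that every functor that is not unary can express pairs. Let $\sigma$ have essential positions $1$ and $2$, and arity $k$. We equip a system with the following auxiliary states, and call all other states *ordinary*:

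- *constants* $c_2,\dots,c_k$, each with a private label and with $\xi(c_j)=\sigma(c_j,\dots,c_j)$;
- for ordinary $x$ and $i\in\{1,2\}$, a *wrapper* $w_i(x)$ with structure $\sigma(x,c_2,\dots,c_k)$ and a label reserved for wrappers of index $i$.

A *pair state* for $x,y$ is an ordinary state with structure $\sigma(w_1(x),w_2(y),c_3,\dots,c_k)$.

**Lemma 3.5.** *Pair states for $x,y$ and for $x',y'$ are equivalent iff they have the same label, $x\sim x'$, and $y\sim y'$.*

Pair states express conjunctions of equivalences. Any failure of conjunctivity yields disjunctions as well, generalizing the gadgets known for individual system types [2, 4, 9].

**Lemma 3.6.** *Suppose that $H$ is not conjunctive. Given ordinary states $u,u',v,v'$, one can add a constant number of states, among them ordinary states $o,o'$, such that $o\sim o'$ iff $u\sim u'$ or $v\sim v'$.*

**Theorem 3.7 (Classification).** *For every finitely generated functor $H$, exactly one of the following cases applies.*

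1. *$H$ is unary. Then equivalence is in L, and minimization takes time $O(n)$.*
2. *$H$ is conjunctive but not unary. Then equivalence is NL-complete and decidable in time $O(n\,\alpha(n))$, where $\alpha$ is the inverse Ackermann function.*
3. *$H$ is not conjunctive. Then equivalence is P-complete.*

*In cases 2 and 3, minimization of deterministic automata over two letters reduces in linear time to minimization for $H$.*

**Example 3.8.** By Example 3.3, weighted bisimilarity is P-complete over *every* nontrivial commutative monoid, already when all states have the form $vx+vy$ for a fixed weight $v\neq0$.

**Remark 3.9.** Conjunctive functors need not embed into polynomial ones. Let $QX$ consist of the decompositions of $\mathbb R^3$ into an $X$-indexed family of pairwise orthogonal subspaces, with maps acting by sums. Then $Q$ is conjunctive, and an embedding into a polynomial functor would contradict the Kochen–Specker theorem [16].

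## 4 Factorization into Zippable Functors

The algorithm of [6] treats a composite functor by introducing one sort per factor. Its building blocks are polynomial functors of bounded arity, monoid-valued functors, and $\mathcal D$. Composites of these embed into functors of the following shape.

**Definition 4.1.** *Standard functors* are generated by the grammar
$$T::=\mathrm{Id}\mid K\mid T\times T\mid T+T\mid V^{(T)},$$
where $K$ ranges over constant functors and $V$ over commutative monoids. The *depth* of $T$ is the nesting depth of the last construct.

An element of $TX$ is an expression with *variables* from $X$. Its sums have distinct summands with nonzero coefficients. Its *width* is the largest number of summands in any of its sums, or $1$ if this is larger.

The edge encoding of [6] spends an edge on each summand. So width is a lower bound on the encoded size, even if subexpressions are shared.

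If size is disregarded, the desired factorization exists. The proof uses the classical multilinear expansion of functions on the Boolean cube.

**Proposition 4.2.** *The functor $\mathcal M$ embeds into $\mathbb Z^{(\mathcal P_f(-))}$. Every finitely generated functor embeds into $\mathbb Z^{(\mathcal P_f(R\times-))}$ for a finite set $R$, with constant size per term.*

Thus the algorithm of [6] minimizes systems for every finitely generated functor in time $O(n\log n)$, a bound that also follows from [15]. For $\mathcal M$ the situation is different. Let $t_N$ be the upward closure of $N$ disjoint two-element sets. The embedding of Proposition 4.2 sends $t_N$ to a sum with $2^N-1$ summands. Further sorts and other monoids do not remove this blowup.

**Theorem 4.3 (No efficient factorization).** *Let $e$ be an embedding of $\mathcal M$ into a standard functor of depth at most $d$, where $d\ge1$. Then $e(t_N)$ has width $2^{\Omega(N^{1/d})}$.*

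The reason is that $\mathcal M$ can forget a variable in many independent ways. We measure this by a random process, in the spirit of random restrictions in circuit complexity.

**Definition 4.4.** Let $E$ be a set of disjoint two-element subsets of $X$, called *links*. For a variable $y$ in a link, $\bar y$ denotes the other variable of that link.

A *move* $(a,y)$ consists of a link $a$ and a variable $y$, the *victim*, in a different link. It *uses* these two links. It acts on $X$ by sending both elements of $a$ to $\bar y$ and fixing everything else. A *run* is a sequence of moves in which no link is used twice. For $u\in TX$ we define:

- $q(u)$, the probability that the victim of a uniformly random move $\omega$ occurs in $\omega\cdot u$;
- $p_L(u)$, the probability that $z$ occurs in the image of $u$ under a uniformly random run of length $L$, where $z$ is chosen uniformly from the variables of the unused links.

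In $t_N$, a move creates the neighbourhood $\{\bar y\}$, which absorbs $\{y,\bar y\}$. So victims always disappear, while unused links remain. Narrow elements of standard functors cannot behave in this way:

**Lemma 4.5.** *For every standard functor $T$ of depth at most $d$ there is a constant $C$ with the following property. If $w\geq1$ is an integer, $|E|\ge2w^d+d+2$, and $u\in TX$ has width at most $s$, then*
$$p_{w^d}(u)\le C\Big(q(u)+\frac{1+\log_2s}{w}\Big).$$

## 5 The Cost of Minimizing Monotone Frames

Theorem 4.3 leaves room for algorithms that do not use a factorization. We proceed to determine their complexity.

A monotone frame is given by a list $\mathcal A_x$ of sets for each state $x$, with $\xi(x)={\uparrow}\mathcal A_x$. The *size* of a family is $\|\mathcal A\|=\sum_{A\in\mathcal A}(1+|A|)$. We put
$$d_x=1+\|\mathcal A_x\|,\qquad m=\sum_xd_x,\qquad\Delta=\max_xd_x.$$
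Systems for $\mathcal C$ are likewise given by lists of distributions.

**Definition 5.1.** In the *Hitting Set* problem, one is given lists $\mathcal A,\mathcal B$ of $N$ subsets of $\{1,\dots,D\}$, and decides whether some $B\in\mathcal B$ meets every $A\in\mathcal A$.

The Hitting Set conjecture of Abboud, Vassilevska Williams and Wang [1] asserts that there is no $\varepsilon>0$ such that, for every $c$, instances with $D\le c\log N$ can be solved in time $O(N^{2-\varepsilon})$. We take it to include randomized algorithms.

**Proposition 5.2.** *Hitting Set reduces in time $O(ND)$ to inequivalence of two states in an acyclic system of size $O(ND)$ with trivial initial partition. This holds for both $\mathcal M$ and $\mathcal C$. For $\mathcal M$, all lists may be required to be antichains.*

For the upper bound, let $P$ be a partition of the states, and let $P[A]$ be the set of blocks that meet $A$. The *normal form* of $x$ consists of the inclusion-minimal sets among the $P[A]$, $A\in\mathcal A_x$. We write $x\equiv_Py$ if $x$ and $y$ have the same normal form, that is, if $\kappa_P\cdot\xi(x)=\kappa_P\cdot\xi(y)$.

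Blocks carry identifiers. Following Hopcroft [13], a largest part of a split block inherits its identifier, so each state changes its identifier at most $\log_2n$ times.

**Lemma 5.3.**

1. *For states $x,y$, there is a data structure, called a* monitor*, that maintains the truth value of $x\equiv_Py$ under all such splits in total time $\tilde O(d_xd_y)$.*
2. *Given $h\geq1$, one can compute the normal form of $x$, or report that its size exceeds $h$, in time $\tilde O(d_xh)$.*

Recomputing a normal form whenever a successor changes its block would be too expensive. Instead, each state monitors one random member of its block.

**Algorithm 5.4.** The parameter is a threshold $1\le h\le m$. A state $x$ is *small* if $d_x\le h$. A block is *watched* if it contains a small state. Its *leader* is then its first small state in a random linear order, chosen once at the start. Each member $x$ of a watched block has a monitor with the leader $y$, and $x$ *deviates* if $x\not\equiv_Py$.

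Starting from the initial partition $P$, repeat the following.

1. If some watched block has a deviating member, take the one among these blocks that contains the least state in the input order. Apply Lemma 5.3.2 to its deviating members. Split the block into its non-deviating members, the groups of deviating members with equal normal forms of size at most $h$, and one group of all remaining members.
2. Otherwise, test $x\equiv_Py$ for all $x,y$ that lie in a common unwatched block. If all tests succeed, return $P$. If not, split the unwatched blocks into their $\equiv_P$-classes.

After each split, update the identifiers and monitors. Replace the monitors of the states that have lost their leader.

**Theorem 5.5.** *Algorithm 5.4 computes $X/{\sim}$. It takes expected time $\tilde O(mh)$, apart from $O((m/h)^3)$ tests in Step 2. In particular, monotone frames can be minimized in expected time $\tilde O(m\Delta)$.*

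The last claim is the case $h=\Delta$, in which all blocks are watched. By Proposition 5.2, the resulting exponent $2$ is optimal under the Hitting Set conjecture.

A converse holds as well. The hashing argument for the next lemma follows the reduction from sparse to moderate-dimension problems by Gao, Impagliazzo, Kolokolova and Williams [7].

**Lemma 5.6.** *Suppose that Hitting Set can be solved with bounded error in time $O(N^{2-\varepsilon}D^c)$ for some $\varepsilon,c>0$. Then, for some $\gamma>0$, one can test $x\equiv_Py$ in time $O(m^{2-\gamma})$ with error probability $O(m^{-10})$.*

**Theorem 5.7 (Completeness).** *For randomized algorithms with bounded error, the following are equivalent.*

1. *Hitting Set can be solved in time $O(N^{2-\varepsilon}D^c)$ for some $\varepsilon,c>0$.*
2. *Equivalence of two states in a monotone frame can be decided in time $O(m^{2-\varepsilon})$ for some $\varepsilon>0$.*
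3. *Monotone frames can be minimized in time $O(m^{2-\varepsilon})$ for some $\varepsilon>0$.*

**Corollary 5.8.** *Under the Hitting Set conjecture, behavioural equivalence cannot be decided in time $O(m^{2-\varepsilon})$, for any $\varepsilon>0$, either for monotone frames or for Segala systems with combined transitions.*

Without combined transitions, Segala systems can be minimized in quasilinear time [6]. Allowing randomized choices between transitions therefore changes the complexity of the problem, if the conjecture holds.

## 6 Conclusions and Future Work

We have classified behavioural equivalence for all finitely generated set functors, and have shown that all of them factor efficiently through zippable functors. The monotone neighbourhood functor factors too, but never efficiently through standard functors. Independently of any factorization, its minimization problem has a truly subquadratic algorithm exactly when Hitting Set does.

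The quadratic lower bound remains conditional, and we have no matching upper bound for combined transitions. It would be interesting to characterize the functors that have embeddings of polynomial width. Whether $O(n\log n)$ is optimal for deterministic automata remains open. By Theorem 3.7, an improvement for any functor that is not unary would yield an improvement for automata.

## A Omitted Details and Proofs

### Details for Section 3

The following is a form of the standard fact that elements of set functors have supports [20].

**Lemma A.1.** *Let $i$ be an essential position of $\sigma$, and let $x_1,\dots,x_k\in X$ be distinct. If $\sigma(\vec x)=\tau(\vec y)$ for some operation $\tau$, then $x_i$ occurs in $\vec y$.*

*Proof.* Suppose not. Let $r\colon X\to X+\{*\}$ send $x_i$ to $*$ and fix all other elements. Then $r$ fixes $\vec y$, so $\sigma(r\vec x)=\tau(\vec y)=\sigma(\vec x)$ in $H(X+\{*\})$. Any two tuples that agree outside position $i$ are the images of $\vec x$ and $r\vec x$ under a single map. So they give the same value, and $i$ is not essential. ∎

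**Lemma A.2.** *If $H$ is unary, then $HX\cong A\times X+B$ naturally, for some finite sets $A,B$. In particular, $H$ is conjunctive.*

*Proof.* By changing the inessential arguments, we write each element of $HX$ as $a(x)$ with $a\in H1$. If $a(x)=b(y)$, then mapping to $1$ gives $a=b$. Let $A\subseteq H1$ consist of the operations whose position is essential, and let $B$ be its complement. For $a\in A$, Lemma A.1 shows that $a(x)=a(y)$ implies $x=y$. For $a\in B$, the value $a(x)$ is independent of $x$. ∎

**Proof of Lemma 3.4.** Given $\sigma,\tau$, let $\Theta$ be the set of equivalences $\theta$ on $\{1,\dots,k+l\}$ for which $\kappa_\theta$ identifies $\sigma(1,\dots,k)$ and $\tau(k+1,\dots,k+l)$. This set is upward closed. A tuple $z$, viewed as a map, satisfies the equation of the lemma iff $\ker z\in\Theta$.

If $H$ is conjunctive, then $\Theta$ is closed under intersection. So it is empty or has a least element, whose pairs give the required conjunction.

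Conversely, assume the stated condition. Write two elements of $H(A\times B)$ with equal projections as terms, with joint argument tuple $z$. The conjunction holds for $\pi_1z$ and $\pi_2z$, hence for $z$. So the two elements are equal. ∎

**Proof of Lemma 3.5.** Sufficiency follows by applying (2.1) first to the wrappers and then to the pair states.

Conversely, suppose that the pair states are equivalent. Then their labels agree. The states $w_1(x),w_2(y),c_3,\dots,c_k$ have distinct labels, and hence distinct classes. By (2.1) and Lemma A.1, applied in $X/{\sim}$, the state $w_1(x)$ is equivalent to one of $w_1(x'),w_2(y'),c_3,\dots,c_k$. The labels force $w_1(x)\sim w_1(x')$.

The classes of $x,c_2,\dots,c_k$ are distinct as well. A second application of Lemma A.1 therefore gives $x\sim x'$. The same argument, starting with position $2$, gives $y\sim y'$. ∎

**Proof of Lemma 3.6.** By Lemma A.2, $H$ is not unary, so pair states are available. We give all of them the same label and nest them to form tuples. Fix $s\ne s'$ in $H(A\times B)$ with equal projections.

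For $a\in A$, let $f_a$ be the $A$-indexed tuple with $u'$ at position $a$ and $u$ elsewhere. By Lemma 3.5, $f_a\sim f_{a'}$ iff $a=a'$ or $u\sim u'$. Define $g_b$ for $b\in B$ in the same way from $v,v'$. Let $z(a,b)$ be a pair state for $f_a,g_b$. Give $o,o'$ a common label and the structures $z\cdot s$ and $z\cdot s'$.

By (2.1), $o\sim o'$ iff the map $\kappa z\colon A\times B\to X/{\sim}$ identifies $s$ and $s'$. If $u\sim u'$ or $v\sim v'$, this map factors through a projection, so it identifies them. Otherwise it is injective, so it does not. ∎

**Proof of Theorem 3.7.** The cases are exhaustive, and exclusive by Lemma A.2. Equality of two terms is a lookup in a fixed table of equality patterns. So fixpoint iteration decides equivalence in polynomial time in all cases.

*Unary functors.* Use Lemma A.2, add the component in $A+B$ to the label, and give states of type $B$ a loop. We obtain a labelled function $X\to X$ with the same equivalence. Its coarsest stable partition is computable in linear time [18]. Two states are equivalent iff they produce the same labels for $n^2$ steps, which can be checked in logarithmic space.

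*Conjunctive functors.* Call a pair $(x,y)$ *bad* if the labels differ, or if the operations of $x$ and $y$ never give equal values. Otherwise, its *successors* are the pairs of arguments equated by the conjunction in Lemma 3.4. By (2.1), an equivalent pair is not bad and has only equivalent successors.

Conversely, let $R$ be a set of pairs that are not bad, and let $\theta$ be the equivalence it generates. Suppose that $\theta$ contains all successors of pairs in $R$. Then $R$ lies in the equivalence $\ker\ell\cap\ker(H\kappa_\theta\circ\xi)$, so $\theta$ is stable.

It follows that $x\not\sim y$ iff a bad pair is reachable from $(x,y)$. Equivalence is therefore in coNL, which equals NL.

For the time bound, explore pairs as in Hopcroft and Karp [14], using a union-find structure. Skip a pair that is already united. Reject a bad pair. Otherwise unite the pair and schedule its successors. There are fewer than $n$ unions, hence $O(n)$ operations. If no pair is rejected, the united pairs form a set $R$ as above.

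*Functors that are not unary.* Turn each state of a two-letter automaton into a pair state for its two successors, labelled by its acceptance bit. By Lemma 3.5, equivalent pair states accept the same language. Conversely, language equivalence, extended to wrappers of equal index and by the identity on constants, is stable. The reduction takes linear time and logarithmic space. Automaton equivalence is NL-hard [5], which completes case 2.

*Functors that are not conjunctive.* We reduce from the P-complete monotone circuit value problem [8]. Each gate is represented by two ordinary states that are equivalent iff the gate is true. A true input uses the same state twice. A false input uses two states with different labels. Conjunctions are given by Lemma 3.5 and disjunctions by Lemma 3.6. Each gate contributes a fixed gadget, so the reduction takes logarithmic space. ∎

**Details for Remark 3.9.** For $P\in Q(A\times B)$, we have $P(a,b)=(\pi_1\cdot P)(a)\cap(\pi_2\cdot P)(b)$. So $Q$ is conjunctive.

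Since $Q1$ is a singleton and $Q2$ is not, an embedding into a polynomial functor lands in one summand of positive arity. It thus yields a natural map $\eta\colon Q\to\mathrm{Id}$. Colour each line $l$ by the value of $\eta$ on the decomposition $0\mapsto l^\perp$, $1\mapsto l$. By naturality, exactly one line in each orthogonal triple has colour $1$. The Kochen–Specker theorem states that no such colouring exists. ∎

### Details for Section 4

**Proof of Proposition 4.2.** Put $W=\{0,1\}^R$. The elements of $\mathbb Z^{(\mathcal P_f(R\times X))}$ are the multilinear integer polynomials in the variables $R\times X$. These correspond bijectively to functions $\varphi\colon W^X\to\mathbb Z$. Under this correspondence, a map $g\colon X\to Y$ acts by $(g\cdot\varphi)(f)=\varphi(fg)$, since $x^2=x$ on $\{0,1\}$.

For $\mathcal M$, take $|R|=1$. Send $\mathcal U\in\mathcal MX$ to the function that is $1$ on $f$ if $f^{-1}(1)\in\mathcal U$, and $0$ otherwise. This assignment is natural and injective.

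For $H$ generated by operations of arity at most $k$, choose $R$ with $|W|\ge2k$, and an injection $\iota$ of the finite set $HW$ into $\mathbb Z$. Put $e(t)(f)=\iota(f\cdot t)$. This is natural. Two distinct terms have at most $2k$ arguments in total, and any $f$ that is injective on these arguments keeps the terms distinct. So $e$ is injective. Finally, $e(\sigma(\vec x))$ is a substitution instance of the fixed element $e(\sigma)$. ∎

We use three facts about an element $u$ of a standard functor, all immediate by structural induction.

- If $f$ fixes every variable occurring in $u$, then $f\cdot u=u$.
- Every variable occurring in $f\cdot u$ is the image of a variable occurring in $u$.
- The width of $f\cdot u$ is at most that of $u$.

**Proof of Lemma 4.5.** Put $\lambda=1+\log_2s$ and $L=w^d$. The moves of a run commute. A move that does not use the link of $z$ sends no other variable to $z$, so it cannot make $z$ appear. By symmetry, an initial segment of a random run is a random run, and each of its moves is a random move. Hence:

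- **(a)** $p_j(u)$ is nonincreasing in $j$.
- **(b)** After a random run is applied to $u$, the victim of its last move occurs with probability at most $q(u)$.

We proceed by induction on $T$. For a constant, $p_L(u)=0$. For a variable, $p_L(u)=q(u)$: both equal $1/(2|E|)$ if the variable lies in a link, and $0$ otherwise. Coproducts are immediate. For a pair $u=(u',u'')$, use $p_L(u)\le p_L(u')+p_L(u'')$ and $q(u'),q(u'')\le q(u)$.

Now let $T=V^{(T')}$. Let $C'$ be the constant for $T'$ and $d-1$, and put $L'=w^{d-1}$. Choose $z$ and a run $\omega_1,\dots,\omega_L$ as in the definition of $p_L$. Let $u_j$ be the image of $u$ after $j$ moves. Let $U_j$ be the set of top-level summands of $u_j$ in which $z$ occurs, and put $n_j=|U_j|$. Every member of $U_{j+1}$ is the image of a member of $U_j$. Thus
$$s\ge n_0\ge n_1\ge\cdots,$$
and $z$ occurs in $u_j$ iff $n_j>0$.

Choose $k$ uniformly from $\{0,L',\dots,(w-1)L'\}$, and put $k'=k+L'$. Choose a link $a$ uniformly among those that do not contain $z$ and are not used in the first $k'$ moves. If $n_k>0$, choose $\tau\in U_k$ uniformly. Let $E_k$ consist of the links that do not contain $z$ and are not used in the first $k$ moves. We understand $p_{L'}(\tau)$ and $q(\tau)$ relative to $E_k$, and take both to be $0$ if $n_k=0$.

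*Step 1: forgetting $z$ requires many summands to meet $a$.* Suppose that $z$ does not occur in $(a,z)\cdot u_{k'}$. A summand $\rho\in U_{k'}$ that contains no variable of $a$ is fixed by the move $(a,z)$. Its nonzero coefficient must therefore be cancelled by some other summand $\rho'$ whose image is $\rho$. This $\rho'$ contains $z$. It also meets $a$, since otherwise it would be fixed. Distinct $\rho$ yield distinct $\rho'$. So at least half of the members of $U_{k'}$ meet $a$.

By (a), we have $n_{k'}>0$ with probability at least $p_L(u)$. By (b), the supposition above fails with probability at most $q(u)$. At most $\log_2s$ of the $w$ values of $k$ satisfy $0<n_{k'}<n_k/2$. Therefore
$$p_L(u)\le q(u)+\lambda/w+\Pr[G],\tag{A.1}$$
where $G$ is the event that $n_{k'}\ge n_k/2>0$ and at least half of the members of $U_{k'}$ meet $a$.

*Step 2: passing to a single summand.* In the event $G$, at least $n_k/4$ members of $U_k$ have an image under $\omega_{k+1},\dots,\omega_{k'}$ that meets $a$. Given $z$, $k$ and the first $k$ moves, these later moves form a random run on $E_k$, and $a$ is a random unused link. Since $a$ has two variables,
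$$\Pr[G]\le8\,\mathbb E[p_{L'}(\tau)].$$
We have $|E_k|=|E|-1-2k\ge2L'+(d-1)+2$, so the induction hypothesis applies to $\tau$. It gives
$$\Pr[G]\le8C'\big(\mathbb E[q(\tau)]+\lambda/w\big).\tag{A.2}$$

*Step 3: a typical summand forgets its victims.* Let $y$ be the victim of $\omega_{k+1}$. By (b), it occurs in $u_{k+1}$ with probability at most $q(u)$.

Suppose that it does not occur. If $\rho\in U_k$ and $y$ occurs in $\omega_{k+1}\cdot\rho$, then this image is not a summand of $u_{k+1}$. So $U_{k+1}$ is covered by the images of the other members of $U_k$, and there are at most $n_k-n_{k+1}$ such $\rho$.

The sum of $(n_j-n_{j+1})/n_j$ over all $j$ with $n_j>0$ is at most $1+\frac12+\dots+\frac1s\le\lambda$. Averaging over the $w$ values of $k$, we obtain
$$\mathbb E[q(\tau)]\le q(u)+\lambda/w.\tag{A.3}$$
Together, (A.1)–(A.3) prove the claim with $C=1+16C'$. ∎

**Proof of Theorem 4.3.** Let $E$ be the set of generators of $t_N$, and put $u=e(t_N)$. For a variable $y$, let $r_y$ send $y$ to $\bar y$ and fix all other variables.

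If a move $\omega$ has victim $y$, then $\omega\cdot t_N$ is generated by $\{\bar y\}$ and the unused links. It is thus fixed by $r_y$. By naturality, $\omega\cdot u=r_y\cdot(\omega\cdot u)$, and $y$ does not occur in this element. So $q(u)=0$.

After any run, the image $t'$ of $t_N$ is generated by the unused links and by singletons disjoint from them. For $z$ in an unused link, $r_z\cdot t'\ne t'$. Since $e$ is natural and injective, $r_z\cdot e(t')\ne e(t')$. So $z$ occurs in $e(t')$, and $p_L(u)=1$ for every admissible $L$.

Apply Lemma 4.5 with $w=\lfloor((N-d-2)/2)^{1/d}\rfloor$. The width $s$ of $u$ satisfies $1+\log_2s\ge w/C$. ∎

### Details for Section 5

**Proof of Proposition 5.2.** Write $\bar B=\{1,\dots,D\}\setminus B$. There is no hitting set iff every $\bar B$, for $B\in\mathcal B$, contains some $A\in\mathcal A$.

For $\mathcal M$, take states $u_0,\dots,u_D$, where $u_0$ has the empty list and $u_{i+1}$ has the single generator $\{u_i\}$. These states are pairwise inequivalent, by induction using (2.1). Let $x$ list the sets $\{u_i\mid i\in A\}$ for $A\in\mathcal A$. Let $y$ list these sets together with $\{u_i\mid i\in\bar B\}$ for $B\in\mathcal B$. By (2.1), $x\sim y$ iff every $\bar B$ contains some $A$.

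To obtain antichains, add a fresh copy of $u_0$ to each set listed by $x$ or $y$. Modulo $\sim$, this adds the same new element to all these sets, so the answer is unchanged.

For $\mathcal C$, let $u_0$ have no transitions and let $u_{i+1}$ have the point distribution $\delta_{u_i}$. Again the $u_i$ are pairwise inequivalent. Let $\mu_S$ be the uniform distribution on $\{u_0\}\cup\{u_i\mid i\in S\}$. The state $x$ lists $\delta_{u_1},\dots,\delta_{u_D}$ and all $\mu_A$. The state $y$ additionally lists all $\mu_{\bar B}$. Then $x\sim y$ iff every $\mu_{\bar B}$ lies in the convex hull of the list of $x$.

If $A\subseteq\bar B$, then
$$\mu_{\bar B}=\frac{|A|+1}{|\bar B|+1}\,\mu_A+\frac1{|\bar B|+1}\sum_{i\in\bar B\setminus A}\delta_{u_i}.$$
Conversely, a convex combination equal to $\mu_{\bar B}$ must use some $\mu_A$, because it has positive mass at $u_0$. Comparing supports gives $A\subseteq\bar B$. ∎

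**Proof of Lemma 5.3.** (1) For each entry $A$ of the two lists, store $|P[A]|$ and a dictionary of the multiplicities of the identifiers in $A$. For each pair $(A,B)\in\mathcal A_x\times\mathcal A_y$, store $|P[A]\cap P[B]|$. These numbers determine both inclusions between $P[A]$ and $P[B]$. For each entry, count the entries of the opposite list whose image is contained in its own. We have $x\equiv_Py$ iff none of these counts is zero, so we also store the number of zero counts.

Inserting or deleting one occurrence of an identifier in an entry of $\mathcal A_x$ affects at most $d_y$ pairs and takes time $\tilde O(d_y)$. Initialization and all later changes of identifiers cause $O(d_x\log n)$ such operations. The other list is symmetric. Each occurrence is registered with the state it names, so the affected monitors are found without searching.

(2) Compute the sets $P[A]$ and process them in order of increasing cardinality. Keep a set iff it contains no set kept earlier. This produces exactly the normal form. Stop as soon as the kept family has size greater than $h$. Each containment check then takes time $O(h)$, after marking the elements of the current set. ∎

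**Proof of Theorem 5.5.** *Correctness.* We maintain that $P$ is coarser than $\sim$. Under this invariant, $x\sim y$ implies $x\equiv_Py$, and neither step separates such states. Every iteration but the last refines $P$. On termination, all members of each block are $\equiv_P$-equivalent. So $P$ is stable and equals $X/{\sim}$.

*Independence from the random order.* A watched block has a deviating member iff it is not contained in one $\equiv_P$-class. The leader's normal form has size at most $h$. So Step 1 splits a block into its $\equiv_P$-classes with normal forms of size at most $h$, and the union of its other classes. Neither this split nor the choice of block depends on the leader. The sequence of partitions is therefore independent of the random order.

*Changes of leader.* Fix $x$, and let $S_0\supseteq S_1\supseteq\cdots$ be the sets of small states in its successive blocks. For $S_i\ne\emptyset$, the state $x$ loses its leader at the next step iff the first element of $S_i$ lies outside $S_{i+1}$. This has probability $(|S_i|-|S_{i+1}|)/|S_i|$. These probabilities sum to at most $1+\ln n$.

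*Run time.* A state needs a normal form and a new monitor only when it loses its leader. Leaders are small, so by Lemma 5.3 each such event, as well as the initial monitor, costs $\tilde O(d_xh)$. This also covers sorting the normal forms and finding the new leaders.

We store blocks and their sets of deviating members as search trees, and keep the blocks with deviating members in a priority queue. The remaining work is then $\tilde O(1)$ per deviating state, changed identifier, or monitor update. Summing over $x$ gives expected time $\tilde O(mh)$.

Fewer than $m/h$ states are not small. Every execution of Step 2 but the last increases the number of unwatched blocks, and unwatched blocks never become watched. So Step 2 is executed at most $m/h+1$ times, with at most $(m/h)^2$ tests each time. ∎

**Proof of Lemma 5.6.** We may assume $\varepsilon\le1\le c$. The test consists of two instances of the following question: given families $\mathcal A,\mathcal B$ of total size $O(m)$ over at most $m$ elements, does every $B\in\mathcal B$ contain some $A\in\mathcal A$?

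Put $\eta=\varepsilon/(2c)$ and $s=\lceil m^\eta\rceil$. There are $O(m/s)$ sets $B$ with $|B|>s$. We decide each of them directly in time $O(m)$ and remove it from $\mathcal B$. If a family is now empty, the answer is immediate.

Choose $r=\lceil12\log_2m\rceil$ independent random maps $f_j$ from the universe to $\{1,\dots,2s\}$. Replace each set $S$ by
$$\hat S=\{(j,f_j(z))\mid 1\le j\le r,\ z\in S\}.$$
Inclusions are preserved. If $z\in A\setminus B$, then $f_j(z)\notin f_j[B]$ with probability at least $\frac12$, independently for each $j$. So the probability that any false inclusion arises is $O(m^22^{-r})=O(m^{-10})$.

Some $\hat B$ contains no $\hat A$ iff the complement of some $\hat B$ meets every $\hat A$. After repeating sets to equalize the lengths of the lists, this is an instance of Hitting Set with $N=O(m)$ and $D=2sr$. Solve it $O(\log m)$ times and take the majority. The total time is $\tilde O(m^{2-\eta}+ms+m^{2-\varepsilon/2})$, so any $0<\gamma<\eta$ suffices. ∎

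**Proof of Theorem 5.7.** Clearly 3 implies 2, and 2 implies 1 by Proposition 5.2.

Assume 1, and take $\gamma$ from Lemma 5.6. Run Algorithm 5.4 with $h=\lceil m^{1-\gamma/4}\rceil$, using that lemma for the tests. With probability $1-O(m^{-7})$, the run coincides with one in which all tests are exact. By Theorem 5.5, the expected time of that run is
$$\tilde O\big(m^{2-\gamma/4}+m^{3\gamma/4}\cdot m^{2-\gamma}\big)=\tilde O(m^{2-\gamma/4}).$$
Stopping after a sufficiently large constant multiple of this bound gives an algorithm with bounded error, by Markov's inequality. ∎

**Proof of Corollary 5.8.** By Proposition 5.2, such an algorithm would solve Hitting Set in time $O((ND)^{2-\varepsilon})$. This is $O(N^{2-\varepsilon/2})$ whenever $D=O(\log N)$. ∎
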